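\documentclass{amsart}
\usepackage{amsmath,amssymb}
\newtheorem{theo}{Theorem}[section]
\newtheorem{lem}[theo]{Lemma}
\newtheorem{prop}[theo]{Proposition}
\newtheorem{defn}[theo]{Definition}
\theoremstyle{definition}
\newtheorem*{notaetoile}{Notation}
\numberwithin{equation}{section}
\def\C{\mathbb C}
\def\E{\mathbb E}
\def\P{\mathbb P}
\def\Q{\mathbb Q}
\def\R{\mathbb R}
\def\Z{\mathbb Z}
\def\A{\mathcal A}
\def\ch{\operatorname{ch}}
\def\mult{\operatorname{mult}}
\begin{document}

\title[Affine Lie algebras and a coupling with bounded error]{Affine Lie algebras and conditioned space-time Brownian motions: a coupling with bounded error}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Tensor products of integrable highest weight modules of an affine Lie algebra define Markov chains on its dominant weights. We couple these chains, taken modulo the null root and without rescaling, with a space-time Brownian motion conditioned to remain in the Weyl chamber. The error is almost surely bounded during an exponentially long time, and both orders are optimal. This holds for every affine type, module of positive level, starting weight and drift. We also find the scaling limit of the coordinate along the null root.
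\end{abstract}

\maketitle

\section{Introduction}

In \cite{BBO}, Ph.~Biane, Ph.~Bougerol and N.~O'Connell approximate the Brownian motion in a Weyl chamber of a semi-simple Lie algebra by Markov chains which record the highest weights in successive tensor products. C.~Lecouvey, E.~Lesigne and M.~Peign\'e \cite{LLP} study such chains for a Kac--Moody algebra $\mathfrak g$. One fixes a dominant weight $\omega$ and a point $h$ at which the characters converge. The chain jumps from $\lambda$ to $\beta$ with probability
\begin{equation}\label{q}
q_\omega(\lambda,\beta)=\frac{\ch_\beta(h)}{\ch_\lambda(h)\ch_\omega(h)}\,m_\lambda(\beta),
\end{equation}
where $m_\lambda(\beta)$ is the multiplicity of $V(\beta)$ in $V(\lambda)\otimes V(\omega)$.

In \cite{D14}, M.~Defosseux takes $\mathfrak g=\hat{\mathfrak{sl}}_2$, $\omega=\Lambda_0$ and $h=\frac2n\Lambda_0$, and starts the chain well inside the Weyl chamber. She proves that modulo the null root $\delta$, after a rescaling of space and time by $n$, its finite dimensional distributions converge to those of a space-time Brownian motion conditioned to remain in the chamber. In \cite{D16} she extends the convergence to every affine Lie algebra, for $\omega$ of level $h^\vee$ and $h=\rho/n$. In \cite{D21} she treats type $A$ with $\omega=\Lambda_0$, an arbitrary drift, and the chain started from $0$. As far as we know, no rate of convergence has been obtained, and the coordinate along $\delta$ has always been discarded.

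In this paper, $\mathfrak g$ is any affine Lie algebra, twisted or not, and $\omega$ is any dominant weight of positive level. We take $h=(\Lambda_0+\gamma)/n$ with $n$ large and $\gamma$ in the closed alcove. Up to the symmetries of (\ref{q}), this covers every real $h$ with $(\delta|h)$ small and positive. We construct the chain $(\Lambda(k))$ and the conditioned Brownian motion $X$ with drift $\gamma$ on one probability space so that, almost surely,
\begin{equation}\label{intro}
\big|\overline{\Lambda(k)}-nX_{t_k}\big|\le C(1+ke^{-cn})\qquad\text{for every }k\ge0 .
\end{equation}
Here the bar is the projection on the finite dimensional root space, and $nt_k$ is the level of $\Lambda(k)+\rho$. The constants depend neither on $\gamma$ nor on the starting weight, which may lie on a wall. A single step of the chain typically has size $\sqrt n$, whereas the error stays of the order of the mesh of the weight lattice. In the scaling of \cite{D14}, the error is $O(1/n)$ almost surely, simultaneously at all the jump times up to an exponentially large time. Neither term of (\ref{intro}) can be removed. We then deduce a functional limit theorem for the whole weight, in which the coordinate along $\delta$ gives an independent Brownian motion. For that coordinate we prove convergence in law only, and we do not look for the best constants in (\ref{intro}).

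The proof has two parts. First, the kernel of the projected chain is the restriction to a lattice of the kernel of $X$, up to an exponentially small relative error. Second, we pass from the Lebesgue measure to the lattice one time index after another, in the spirit of Lindeberg's method. Each position is moved only once, so the errors do not add up. We rely on several known ideas: the relation between affine characters and the heat kernel, due to I.~Frenkel \cite{Fre}; the asymptotics of string functions, due to V.~Kac and D.~Peterson \cite{KP}; the reflection principle of \cite{D16}; and the time inversion of \cite{D19,BD}. We prove the versions that we need.

The paper has the following plan. Section \ref{algebra} expresses the characters through the heat kernel of the alcove. In section \ref{chains} we estimate the kernel of the chains, and in section \ref{brownian} we describe the conditioned Brownian motion. Section \ref{lattice} contains the transport lemmas. The bound (\ref{intro}) and its optimality are proved in section \ref{main}. Section \ref{null} deals with the scaling limit.

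\section{Affine Lie algebras and the heat kernel of the alcove}\label{algebra}

Our conventions are those of \cite[chapter 6]{Kac}. The normalized invariant form identifies the Cartan subalgebra with its dual. We work in the real span of $\Lambda_0$ and the simple roots $\alpha_0,\dots,\alpha_r$. It is $\R\Lambda_0\oplus E\oplus\R\delta$, where $E$ is a Euclidean space of dimension $r$ orthogonal to $\Lambda_0$ and $\delta$, and
$$(\Lambda_0|\Lambda_0)=(\delta|\delta)=0,\qquad(\Lambda_0|\delta)=1 .$$
The level of $\lambda$ is $(\lambda|\delta)$, and its projection on $E$ is $\bar\lambda$. The Weyl vector $\rho$ has level $h^\vee$. We write $P_+$ for the set of dominant integral weights and $Q$ for the root lattice. The projection $\bar Q$ is a lattice in $E$, whose covolume is denoted by $J$.

The Weyl group $W$ acts on $E$ by $w\cdot a=\overline{w(\Lambda_0+a)}$. In this action it is the semi-direct product of a finite group $W_0$ and the translations by a lattice $M\subset\bar Q$. It is generated by the reflections in the walls of the alcove
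$$\A=\{a\in E:\langle\Lambda_0+a,\alpha_i^\vee\rangle>0,\ 0\le i\le r\}.$$
If $\lambda$ has level $L>0$, then $\overline{w\lambda}=L\,w\cdot(\bar\lambda/L)$. We call this the action at level $L$.

There is a reduced root system $\mathcal R\subset E$ with coroot lattice $M$ such that the reflecting hyperplanes are the sets $\{(\alpha|\cdot)=j\}$, $\alpha\in\mathcal R$, $j\in\Z$ \cite[VI.2.5]{Bou}. Let $\mathcal R_+$ be the set of its roots which are positive on $\A$, let $D$ be their number and $\varrho$ their half sum. We put
$$\Delta(a)=\prod_{\alpha\in\mathcal R_+}\sin\pi(\alpha|a),\qquad\kappa_0=2\pi^2|\varrho|^2 .$$

\begin{notaetoile}
We fix $\omega\in P_+$ of level $\ell>0$. The letters $c,C$ denote positive constants which may change from line to line. Unless stated otherwise, they depend only on $\mathfrak g$ and $\omega$, as do the constants in $O(\cdot)$. The form is extended bilinearly to the complexification $E_\C$, and the dual of a lattice is marked with a star.
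\end{notaetoile}

\paragraph{\bf The heat kernel}
Let $g_\tau(z)=(2\pi\tau)^{-r/2}e^{-(z|z)/2\tau}$. The Dirichlet heat kernel of $\A$ is the restriction to $\A\times\A$ of
$$u_\tau(a,\zeta)=\sum_{w\in W}\det(w)\,g_\tau(w\cdot a-\zeta),\qquad a\in E,\ \zeta\in E_\C .$$
Poisson summation gives
\begin{equation}\label{poisson}
u_\tau(a,\zeta)=\frac1{\operatorname{vol}(E/M)}\sum_{\eta\in M^*}e^{-2\pi^2\tau|\eta|^2+2\pi i(\eta|\zeta)}\sum_{w\in W_0}\det(w)e^{-2\pi i(\eta|wa)} .
\end{equation}
Grouping the terms by orbits, we get $u_\tau(a,\zeta)=\Delta(a)\Delta(\zeta)U_\tau(a,\zeta)$, with
$$U_\tau(a,\zeta)=C_0\sum_\nu e^{-2\pi^2\tau|\nu+\varrho|^2}\chi_\nu(-a)\chi_\nu(\zeta).$$
Here $C_0>0$, $\nu$ runs over the dominant weights of $\mathcal R$, and $\chi_\nu$ is the Weyl character, a trigonometric polynomial. So $U$ is smooth, symmetric on $E\times E$, $W$-invariant in each variable and entire in $\zeta$. Uniformly on $E\times E$,
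\begin{equation}\label{ground}
U_\tau=C_0e^{-\kappa_0\tau}\big(1+O(e^{-c\tau})\big),\qquad\tau\ge1 .
\end{equation}

\paragraph{\bf Characters}
For $\lambda\in P_+$, the series $\ch_\lambda(h)=\sum_\mu\dim V(\lambda)_\mu\,e^{(\mu|h)}$ converges absolutely when $\operatorname{Re}(\delta|h)>0$ \cite[chapter 11]{Kac}. Let $\hat x$ have level $L>0$, let $a\in E$ be its projection divided by $L$, and let $h=(\Lambda_0+\zeta)/n$ with $n>0$. Since $(\hat x|\hat x)=L^2|w\cdot a|^2+2L(w\hat x|\Lambda_0)$, we have
\begin{equation}\label{numerator}
\sum_{w\in W}\det(w)e^{(w\hat x|h)}=\Big(\frac{2\pi n}L\Big)^{r/2}\exp\Big(\frac{(\hat x|\hat x)}{2Ln}+\frac{L(\zeta|\zeta)}{2n}\Big)u_{n/L}(a,\zeta).
\end{equation}
The Weyl--Kac formula thus reads
\begin{equation}\label{character}
\ch_\lambda(h)\,F_n(\rho,\zeta)=F_n(\lambda+\rho,\zeta),
\end{equation}
where
$$F_n(\hat x,\zeta)=L^{-r/2}\exp\Big(\frac{(\hat x|\hat x)}{2Ln}+\frac{L(\zeta|\zeta)}{2n}\Big)\Delta(a)\,U_{n/L}(a,\zeta).$$

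The next lemma says that $U_\tau(a,\cdot)$ is a mixture of Gaussian functions of variance $\tau$. It is a form of Frenkel's character formula \cite{Fre,D19}. We obtain it by a limit of characters, as is done in \cite{D14} for (\ref{complex}) in rank one.

\begin{lem}\label{mixture}
For $a\in\A$ and $\tau>0$ there is a non zero positive measure $\mathfrak m$ on $E$ such that
$$U_\tau(a,\zeta)=e^{-(\zeta|\zeta)/2\tau}\int_Ee^{(\zeta|z)}\,\mathfrak m(dz),\qquad\zeta\in E_\C .$$
In particular, for $b,b'\in E$,
\begin{equation}\label{complex}
|U_\tau(a,b+ib')|\le e^{|b'|^2/2\tau}\,U_\tau(a,b).
\end{equation}
\end{lem}

\begin{proof}
Choose $\lambda_j\in P_+$ such that $\lambda_j+\rho$ has level $L_j\to\infty$ and $\overline{\lambda_j+\rho}/L_j\to a$. Put $n_j=\tau L_j$ and fix $b_0\in\A$. By (\ref{ground}) and (\ref{character}), for every $b\in E$,
$$\lim_{j\to\infty}\frac{\ch_{\lambda_j}((\Lambda_0+b)/n_j)}{\ch_{\lambda_j}((\Lambda_0+b_0)/n_j)}=\frac{e^{|b|^2/2\tau}U_\tau(a,b)}{e^{|b_0|^2/2\tau}U_\tau(a,b_0)} .$$
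The quotient on the left is the Laplace transform at $b-b_0$ of a probability measure on $E$. By the continuity theorem, so is the limit. The formula extends to $E_\C$ by analyticity.
\end{proof}

Thus $U_\tau(a,\cdot)>0$ on $E$ when $a\in\A$. The semi-group identity
$$U_{2\tau}(a,b)=\int_\A U_\tau(a,z)U_\tau(z,b)\Delta(z)^2\,dz$$
then shows that $U_\tau$ is positive on $\bar\A\times\bar\A$, where $\bar\A$ is the closed alcove.

\section{Markov chains on the set of dominant weights}\label{chains}

The kernel (\ref{q}) is unchanged if $h$ is replaced by $wh+s\delta$, with $w\in W$ and $s\in\R$. So we may assume, and we do from now on, that
$$h=\frac1n(\Lambda_0+\gamma),\qquad\gamma\in\bar\A,$$
where $n\ge1$ is a real number. We put $v_\tau(a)=\Delta(a)U_\tau(a,\gamma)$, which is positive on $\A$.

\medskip
\paragraph{\bf String functions}
Let $\mult(\mu)=\dim V(\omega)_\mu$. For $z\in\bar\omega+\bar Q$, let
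$$\psi_n(z)=\sum_{\mu\in\omega+Q,\ \bar\mu=z}\mult(\mu)\,e^{(\mu|\mu)/2\ell n}.$$
As $(\mu|\mu)=|\bar\mu|^2+2\ell(\mu|\Lambda_0)$, we have for $\xi\in E$
\begin{equation}\label{theta}
\ch_\omega(h-2\pi i\xi)=e^{\ell|\gamma|^2/2n}\sum_{z\in\bar\omega+\bar Q}\psi_n(z)\,e^{-|z-\ell\gamma|^2/2\ell n}\,e^{-2\pi i(\xi|z)} .
\end{equation}
The multiplicities and the form are $W$-invariant, so $\psi_n$ is $\ell M$-periodic. Fix a set $\Xi\ni0$ of representatives of the finite group $(\ell M)^*/\bar Q^*$ and write
$$\psi_n(z)=\sum_{\xi\in\Xi}\hat\psi_n(\xi)e^{2\pi i(\xi|z)} .$$
We have $|\hat\psi_n(\xi)|\le\hat\psi_n(0)$. Poisson summation in (\ref{theta}) gives, for $\xi\in\Xi$ and uniformly in $\gamma$,
\begin{equation}\label{chomega}
\ch_\omega(h-2\pi i\xi)=e^{\ell|\gamma|^2/2n}\,\frac{(2\pi\ell n)^{r/2}}J\,\big(\hat\psi_n(\xi)+O(e^{-cn})\hat\psi_n(0)\big).
\end{equation}
It is known from \cite{KP} that the string functions of a module are asymptotically equal. We need an exponential rate, and we give a proof which is the same in all types.

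\begin{lem}\label{string}
For $\xi\in\Xi\setminus\{0\}$, one has $|\hat\psi_n(\xi)|\le Ce^{-cn}\hat\psi_n(0)$.
\end{lem}

\begin{proof}
By $\mathfrak{sl}_2$-theory, $\mult(\mu+\alpha_i)\le\mult(\mu)$ when $\langle\mu,\alpha_i^\vee\rangle\ge0$. For each $i$, every class modulo $\ell M$ contains a point $z$ with $\langle\ell\Lambda_0+z,\alpha_i^\vee\rangle\ge0$. There are finitely many classes, and $(\mu|\alpha_i)$ depends only on $\bar\mu$. Hence $\psi_n(z+\bar\alpha_i)\le e^{C/n}\psi_n(z)$ for all $z$ and $i$. The $\bar\alpha_i$ generate the finite group $\bar Q/\ell M$, so $\max\psi_n/\min\psi_n\to1$. Therefore $\hat\psi_n(\xi)/\hat\psi_n(0)\to0$.

Fix $\gamma$ in the open alcove. By (\ref{chomega}),
$$r_n:=\frac{\ch_\omega(h-2\pi i\xi)}{\ch_\omega(h)}=\frac{\hat\psi_n(\xi)}{\hat\psi_n(0)}+O(e^{-cn}),$$
so $r_n\to0$. For fixed $\hat x$ and $\zeta=\gamma-2\pi in\xi$, formula (\ref{poisson}) shows that (\ref{numerator}) has the form
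$$n^{r/2}e^{b/n}\sum_{\eta\in M^*}b_\eta\,e^{-2\pi^2n|\eta-L\xi|^2/L},$$
where $b$ and the bounded coefficients $b_\eta$ do not depend on $n$. The same holds with $0$ in place of $\xi$. Such a series is identically zero or equivalent to a non zero multiple of an exponential of $n$. The Weyl--Kac denominator does not vanish at $h$ or at $h-2\pi i\xi$, by its product formula, because $h$ is interior to the chamber. So $r_n$ is identically zero, or $r_n\sim b'e^{-\sigma n}$ with $b'\ne0$ and $\sigma\in\R$. In the second case $\sigma>0$, since $r_n\to0$.
\end{proof}

\paragraph{\bf The projected chain}
Let $(\Lambda(k))_{k\ge0}$ be the Markov chain with kernel $q_\omega$ started from a weight of $P_+$. The level $L_k=L_0+k\ell$ of $\Lambda(k)+\rho$ is deterministic. The kernel commutes with the translations along $\delta$, so
$$x_k=\overline{\Lambda(k)+\rho}$$
is a Markov chain, inhomogeneous in time. It satisfies $x_k\in\Gamma_k\cap L_k\A$, where $\Gamma_k=x_0+k\bar\omega+\bar Q$. The set $\Gamma_k$ is stable under the action at level $L_k$.

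For $L'=L+\ell$, $x\in L\A$ and $y\in L'\A$, put
\begin{equation}\label{kernel}
p_L(x,y)=L'^{-r}\,u_\theta\Big(\frac xL,\frac y{L'}\Big)\frac{v_{n/L'}(y/L')}{v_{n/L}(x/L)},\qquad\theta=\frac nL-\frac n{L'}=\frac{n\ell}{LL'} .
\end{equation}

\begin{prop}\label{local}
There are $L_*$ and $n_0$, depending only on $\mathfrak g$ and $\omega$, such that for $n\ge n_0$ and $L_k\ge L_*$,
$$\P(x_{k+1}=y\mid x_k=x)=J\,p_{L_k}(x,y)\big(1+O(e^{-cn})\big),$$
uniformly in $\gamma$, $L_k$, $x\in\Gamma_k\cap L_k\A$ and $y\in\Gamma_{k+1}\cap L_{k+1}\A$.
\end{prop}

\begin{proof}
Write $L=L_k$, $a=x/L$, $b=y/L'$. Let $\hat x=\lambda+\rho$, with $\lambda\in P_+$, have level $L$ and projection $x$. We must sum $q_\omega(\lambda,\beta)$ over the $\hat y=\beta+\rho$ in $\hat x+\omega+Q$ with projection $y$. All these $\beta$ are dominant. By (\ref{character}),
$$\frac{\ch_\beta(h)}{\ch_\lambda(h)}=\exp\Big(\frac{(\hat y|\hat y)}{2L'n}-\frac{(\hat x|\hat x)}{2Ln}\Big)\,e^{\ell|\gamma|^2/2n}\Big(\frac L{L'}\Big)^{r/2}\frac{v_{n/L'}(b)}{v_{n/L}(a)} .$$
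The Weyl--Kac formula also gives the Brauer--Klimyk rule
$$m_\lambda(\beta)=\sum_{w\in W}\det(w)\mult(\hat y-w\hat x).$$
For $\mu=\hat y-w\hat x$, the vector $w\hat x/L-\hat y/L'$ has level $0$. Expanding its square, we find
$$\frac{(\hat y|\hat y)}{2L'n}-\frac{(\hat x|\hat x)}{2Ln}=\frac{(\mu|\mu)}{2\ell n}-\frac{|w\cdot a-b|^2}{2\theta}.$$
We sum over $\hat y$ and use (\ref{chomega}) with $\xi=0$. The probability to be estimated equals
$$\big(1+O(e^{-cn})\big)\,JL'^{-r}\,\frac{v_{n/L'}(b)}{v_{n/L}(a)}\sum_{w\in W}\det(w)\,\frac{\psi_n(y-L\,w\cdot a)}{\hat\psi_n(0)}\,g_\theta(w\cdot a-b).$$
All the sums converge absolutely, because $\psi_n$ is bounded.

Insert the Fourier expansion of $\psi_n$ in the last sum. The term $\xi=0$ is $u_\theta(a,b)$. For $\xi\neq0$, put $b'=-2\pi\theta L\xi$. Since
$$g_\theta(z)e^{i(z|b')/\theta}=e^{-|b'|^2/2\theta}g_\theta(z-ib'),$$
the modulus of the term $\xi$ is
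$$\frac{|\hat\psi_n(\xi)|}{\hat\psi_n(0)}\,e^{-|b'|^2/2\theta}\,|u_\theta(a,b+ib')|\le Ce^{-cn}\,\frac{|\Delta(b+ib')|}{\Delta(b)}\,u_\theta(a,b),$$
by lemma \ref{string} and (\ref{complex}).

Now $|b'|\le Cn/L'$. As $\langle\hat y,\alpha_i^\vee\rangle\ge1$ for all $i$, the point $b$ is at distance at least $c/L'$ from $\partial\A$. Hence $\sin\pi(\alpha|b)\ge c/L'$ for $\alpha\in\mathcal R_+$. From $|\sin(s+is')|\le|\sin s|+|\sinh s'|$ we get
$$\frac{|\Delta(b+ib')|}{\Delta(b)}\le(Cn)^De^{Cn/L'} .$$
If $L_*$ is large enough, this factor is absorbed by $e^{-cn}$, after decreasing $c$.
\end{proof}

\section{A conditioned space-time Brownian motion}\label{brownian}

\paragraph{\bf Definition of the process}
Modulo $\delta$, the open Weyl chamber is the cone
$$\mathcal C=\{(t,x):t>0,\ x\in t\A\}.$$
For $a,b\in\A$, let $K_\tau(a,b)=u_\tau(a,b)/g_\tau(a-b)$. This is the probability that a Brownian bridge of duration $\tau$ from $a$ to $b$ stays in $\A$. Marginals of log-concave functions are log-concave \cite{Pre}. Applying this to the finite dimensional distributions of the bridge, we see that $K_\tau$ is log-concave on $\A\times\A$.

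If $B$ is a Brownian bridge from $(s,x)$ to $(t,y)$, then $\tau\mapsto\tau B_{1/\tau}$ is a Brownian bridge from $(1/t,y/t)$ to $(1/s,x/s)$. Put $\theta=1/s-1/t$. The space-time Brownian motion killed on $\partial\mathcal C$ therefore has transition density
\begin{equation}\label{killed}
g_{t-s}(y-x)\,K_\theta\Big(\frac xs,\frac yt\Big)=(st)^{-r/2}e^{|x|^2/2s-|y|^2/2t}\,u_\theta\Big(\frac xs,\frac yt\Big).
\end{equation}
Consider the positive smooth function on $\mathcal C$
$$\phi_\gamma(t,x)=t^{-r/2}e^{|x|^2/2t}\,v_{1/t}(x/t).$$
The product of (\ref{killed}) by $\phi_\gamma(t,y)/\phi_\gamma(s,x)$ is
\begin{equation}\label{density}
t^{-r}u_\theta\Big(\frac xs,\frac yt\Big)\frac{v_{1/t}(y/t)}{v_{1/s}(x/s)} .
\end{equation}
It is a probability density in $y$, because $\int_\A u_\theta(a,b)v_\tau(b)\,db=v_{\theta+\tau}(a)$.

\begin{defn}
For $(u,x)\in\mathcal C$, we denote by $\Q^\gamma_{u,x}$ the law of the Doob transform by $\phi_\gamma$ of the killed Brownian motion started from $x$ at time $u$. It is the law of a continuous process $(X_t)_{t\ge u}$ with transition density (\ref{density}), such that $(t,X_t)$ never leaves $\mathcal C$.
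\end{defn}

This is the conditioned process of \cite{D14,D16,D21}. By (\ref{numerator}), for $\mathfrak g=\hat{\mathfrak{sl}}_2$ and $\gamma=0$ the function $\phi_\gamma$ is the function $\phi_0$ of \cite{D14}, up to normalization. Comparing (\ref{kernel}) and (\ref{density}), we see that $p_L$ is the transition density from $nX_{L/n}$ to $nX_{(L+\ell)/n}$.

\medskip
\paragraph{\bf A contraction property}
For $\gamma\in\A$,
\begin{equation}\label{phiK}
\phi_\gamma(t,x)=\frac{(2\pi)^{-r/2}}{\Delta(\gamma)}\,e^{(x|\gamma)-t|\gamma|^2/2}\,K_{1/t}(x/t,\gamma).
\end{equation}
So $\phi_\gamma(t,\cdot)$ is log-concave. By continuity this holds for every $\gamma\in\bar\A$. By Girsanov's theorem, $X$ solves
\begin{equation}\label{sde}
dX_t=dB_t+\nabla\log\phi_\gamma(t,X_t)\,dt,
\end{equation}
with $B$ a standard Brownian motion on $E$. The drift is smooth in $\mathcal C$, so this equation has a unique strong solution. The gradient of a concave function is monotone. Hence, for two solutions driven by the same $B$,
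\begin{equation}\label{contraction}
t\mapsto|X_t-X'_t|\quad\text{is non increasing.}
\end{equation}

\begin{lem}\label{boundary}
Let $(u_j,x_j)\in\mathcal C$ tend to $(u,x)\in\bar{\mathcal C}$. Then the law of $(X_{u_j+t})_{t\ge0}$ under $\Q^\gamma_{u_j,x_j}$ converges for the locally uniform topology. The limit depends only on $\gamma$ and $(u,x)$.
\end{lem}

\begin{proof}
Fix $T,\eta>0$. We claim that
$$\lim_{\epsilon\to0}\ \sup_{(s,z)\in\mathcal C,\,s\le T}\Q^\gamma_{s,z}\Big(\sup_{t\le\epsilon}|X_{s+t}-z|>\eta\Big)=0 .$$
If $s$ and $\epsilon$ are at most $c\eta$, the event is impossible, since $|X_t|\le Ct$. If $s>c\eta$, choose $z'$ with $|z-z'|\le\eta/3$ such that $(s,z')$ lies in a compact subset of $\mathcal C$ depending only on $T$ and $\eta$. The drift is bounded near this compact set, and the claim follows from (\ref{contraction}).

Now drive all the processes by the same $B$, and extend each of them by a constant before its starting time. By the claim and (\ref{contraction}), they form a Cauchy sequence in probability for the uniform norm. Two sequences of starting points with the same limit can be merged, so the limit is unique.
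\end{proof}

This defines $\Q^\gamma_{u,x}$ for every $(u,x)\in\bar{\mathcal C}$, the apex included.

\section{From the Lebesgue measure to a lattice}\label{lattice}

\begin{defn}
Let $\mu,\nu$ be finite measures on a finite dimensional normed space. We say that $\nu$ is an $(R,\epsilon)$-modification of $\mu$ if there is a measure on pairs of points, carried by the pairs at distance at most $R$, whose second marginal is $\nu$ and whose first marginal lies between $e^{-\epsilon}\mu$ and $e^\epsilon\mu$.
\end{defn}

This relation is preserved by mixtures and by $1$-Lipschitz maps. Two modifications can be composed, and their parameters add up. Indeed, if the first marginal of the second coupling is $f\nu$, one multiplies the first coupling by $f$, taken at its second variable, and glues the two. The couplings below are built from monotone couplings on lines, and depend measurably on their parameters.

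\begin{lem}\label{line}
There are $R_0,\sigma_0$, depending only on $D$, with the following property. Let $\sigma\ge\sigma_0$, $s_0\in\R$ and
$$f=P^2G,\qquad P(s)=\prod_{j=1}^D\sin(a_js+b_j),\qquad G(s)=e^{-(s-s_0)^2/2\sigma^2},$$
where $a_j,b_j$ are real and $|a_j|\le1/(20D)$. Then the measure $\nu$ which gives mass $f(k)$ to each $k\in\Z$ is an $(R_0,e^{-\sigma^2})$-modification of $\mu=f(s)\,ds$.
\end{lem}

\begin{proof}
In this proof the constants depend only on $D$. We may assume that $P\ne0$. For real $s$, put
$$d_j(s)=|\sin(a_js+b_j)|+|a_j|,\qquad f^*(s)=G(s)\prod_jd_j(s)^2 .$$
From $|\sin(t+z)|\le|\sin t|+|z|e^{|\operatorname{Im}z|}$, for real $t$, we get
\begin{equation}\label{upper}
|P(s+z)|\le(1+|z|)^De^{|\operatorname{Im}z|/20}\prod_jd_j(s),\qquad z\in\C .
\end{equation}

\emph{A lower bound.} Let $s\le s_0+1$, and let $R$ be an integer with $20D\le R\le\sigma$. We show that
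\begin{equation}\label{lower}
\min\big(\mu(s,s+R],\ \nu(s,s+R]\big)\ge c_1Rf^*(s).
\end{equation}
Put $\eta=1/(200D)$ and $d_j=d_j(s)$. Consider the set of $t\in(s,s+R]$ such that $|\sin(a_jt+b_j)|<\eta d_j$. It is empty if $4|a_j|R\le d_j$. Otherwise it is covered by at most $|a_j|R/\pi+2$ intervals of length $\pi\eta d_j/|a_j|$. Their total length is at most $28\eta R$, since $d_j\le2$ and $d_j<4|a_j|R$. The union of these sets over $j$ therefore has length at most $R/2$, and contains at most
$$28\eta DR+R/(20\pi)+2D\le R/2$$
integers. Outside this union, $|P|\ge\eta^D\prod_jd_j$. Since $G\ge e^{-2}G(s)$ on $(s,s+R]$, we obtain (\ref{lower}).

\emph{Comparison of the distribution functions.} Let $s\in\Z+\frac12$ with $s\le s_0+1$. The residue theorem gives the Abel--Plana formula
$$\nu(-\infty,s]-\mu(-\infty,s]=\sum_\pm\int_{\mathcal L_\pm}\frac{f(z)\,dz}{e^{\mp2\pi iz}-1},$$
where $\mathcal L_\pm$ goes horizontally from $-\infty\pm i\sigma^2$ to $s\pm i\sigma^2$, and then vertically to $s$. On these paths,
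$$|e^{\mp2\pi iz}-1|\ge\tfrac12e^{2\pi|\operatorname{Im}z|},\qquad|G(z)|\le G(\operatorname{Re}z)e^{|\operatorname{Im}z|/2}.$$
By (\ref{upper}), the modulus of the integrand is at most
$$2f^*(s)\,(1+|z-s|)^{2D}\,\frac{G(\operatorname{Re}z)}{G(s)}\,e^{-5|\operatorname{Im}z|}.$$
Moreover $G(s-t)/G(s)\le e^{-(t^2-2t)/2\sigma^2}$ for $t\ge0$. So the vertical parts contribute at most $Cf^*(s)$, and the horizontal parts at most $C\sigma^Ce^{-5\sigma^2}f^*(s)$. The same bounds give $\mu(-\infty,s]\le C\sigma^Cf^*(s)$.

Integrating along the two full horizontal lines gives in the same way
$$|\nu(\R)-\mu(\R)|\le C\sigma^Ce^{-5\sigma^2}f^*(s_0).$$
By (\ref{lower}), the ratio $\nu(\R)/\mu(\R)$ is within $e^{-4\sigma^2}$ of $1$ when $\sigma_0$ is large. Let $\tilde\mu$ be $\mu$ multiplied by this ratio. We have proved that
$$|\nu(-\infty,s]-\tilde\mu(-\infty,s]|\le C_1f^*(s)$$
for all $s\in\Z+\frac12$ with $s\le s_0+1$.

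\emph{Conclusion.} Choose an integer $R\ge\max(20D,2C_1/c_1)$, and take $\sigma_0\ge R$. By (\ref{lower}), for every real $s\le s_0$,
$$\nu(-\infty,s]\le\tilde\mu(-\infty,s+R+1],\qquad\tilde\mu(-\infty,s]\le\nu(-\infty,s+R+1].$$
By symmetry, the reflected inequalities hold for the right tails beyond $s_0$. The two measures have the same mass, so both inequalities above hold for every real $s$, with $R+2$ in place of $R+1$. The monotone coupling of $\tilde\mu$ and $\nu$ therefore moves points by at most $R+2$.
\end{proof}

For a coset $\Gamma$ of $\bar Q$, let $\sharp_\Gamma$ be the measure which gives mass $J$ to each point of $\Gamma$.

\begin{prop}\label{onepoint}
Let $L$ and $n$ be larger than a constant. Let $\Gamma$ be a coset of $\bar Q$ which is stable under the action at level $L$. Let $a,a'\in\A$, and let $\theta,\theta'>0$ satisfy $1/\theta+1/\theta'=2L^2/\ell n$. Put
$$f(y)=u_\theta(a,y/L)\,u_{\theta'}(a',y/L).$$
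Then on $L\A$ the measure $f\,\sharp_\Gamma$ is a $(C,e^{-cn})$-modification of $f(y)\,dy$.
\end{prop}

\begin{proof}
A product of Laplace transforms of positive measures is again such a transform. By lemma \ref{mixture}, there is a positive measure $\mathfrak m$ such that on the whole of $E$,
$$f=\int_Ef_z\,\mathfrak m(dz),\qquad f_z(y)=\Delta(y/L)^2e^{-|y-z|^2/\ell n}.$$
The function $f(y)/\Delta(y/L)^2$ is invariant under the action at level $L$. It determines $\mathfrak m$, by injectivity of the Laplace transform, so $\mathfrak m$ is invariant too. Thus $\mathfrak m$ is the sum of the images under $W$ of a finite measure $\mathfrak m_0$ on $L\bar\A$.

The folding map $E\to L\bar\A$ is $1$-Lipschitz. It sends the mixture under $\mathfrak m_0$ of the measures $f_z(y)\,dy$ to the measure $f(y)\,dy$ on $L\A$. It does the same with $\sharp_\Gamma$ in place of $dy$, because $\Gamma$ is stable and $f_z$ vanishes on the walls. So it is enough to show that $f_z\sharp_\Gamma$ is a $(C,e^{-cn})$-modification of $f_z(y)\,dy$ on $E$, uniformly in $z$.

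Fix a basis of $\bar Q$ and take coordinates in which $\Gamma=\Z^r$. On a line parallel to a basis vector $e$, the function $f_z$ is a multiple of a function of lemma \ref{line}, with $\sigma^2=\ell n/2|e|^2$ and $|a_j|\le C/L$. We replace the Lebesgue measure by the counting measure in each of the $r$ coordinates in turn, and compose these $r$ modifications.
\end{proof}

The last lemma allows us to remove the density factor of a modification. Let $\mathcal N$ be the standard Gaussian measure on $\R^d$.

\begin{lem}\label{gauss}
Let $\mu$ be a probability measure with a log-concave density with respect to $\mathcal N$. Let $\mu'$ be a probability measure such that $e^{-\epsilon}\mu\le\mu'\le e^\epsilon\mu$. Then $\mu$ and $\mu'$ have a coupling at Euclidean distance at most $4\epsilon$ almost surely.
\end{lem}

\begin{proof}
By Caffarelli's theorem \cite{Caf}, $\mu$ is the image of $\mathcal N$ by a $1$-Lipschitz map. Pulling back the density of $\mu'$, we may assume that $\mu=\mathcal N$.

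Let $\Phi$ be the Gaussian distribution function. Let $S$ be a closed set with $\mathcal N(S)=\Phi(s)$, $s\in\R$, and let $S^t$ be its closed $t$-neighbourhood. We have
$$\frac{\mu'(S)}{1-\mu'(S)}\le e^{2\epsilon}\frac{\Phi(s)}{1-\Phi(s)} .$$
The derivative of $\log(\Phi/(1-\Phi))$ is at least $1/2$, because $\Phi(s)(1-\Phi(s))\le\frac12e^{-s^2/2}$. So $\mu'(S)\le\Phi(s+4\epsilon)$. The Gaussian isoperimetric inequality \cite{Bor} states that $\Phi(s+t)\le\mathcal N(S^t)$. Hence $\mu'(S)\le\mathcal N(S^{4\epsilon})$ for every closed $S$. By Strassen's theorem \cite{Str}, this is equivalent to the existence of the coupling.
\end{proof}

\section{The coupling of the Markov chains with the conditioned Brownian motion}\label{main}

\paragraph{\bf The main theorem}
Recall that the chain has kernel (\ref{q}) with $h=(\Lambda_0+\gamma)/n$, and that $L_k$ and $x_k$ are the level and the projection of $\Lambda(k)+\rho$. Put $t_k=L_k/n$. Whatever the starting weight, $(t_0,x_0/n)$ belongs to $\mathcal C$.

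\begin{theo}\label{coupling}
Let $\mathfrak g$ be an affine Lie algebra and $\omega$ a dominant weight of positive level. There are positive constants $c,C,n_0$ with the following property. For every $n\ge n_0$, every $\gamma\in\bar\A$ and every starting weight in $P_+$, the chain $(\Lambda(k))$ and a process $X$ with law $\Q^\gamma_{t_0,x_0/n}$ can be defined on one probability space so that, almost surely,
$$\big|\overline{\Lambda(k)}-nX_{t_k}\big|\le C(1+ke^{-cn})\qquad\text{for all }k\ge0 .$$
\end{theo}

\begin{proof}
It is enough to couple $(x_k)$ with $(y_k)=(nX_{t_k})$. The other variables are then sampled from their conditional laws. We increase $L_*$ and $n_0$ so that propositions \ref{local} and \ref{onepoint} both apply.

Suppose first that $L_0\ge L_*$, and let $N\ge1$. The vector $(y_1,\dots,y_{N+1})$ has density
$$F(y_1,\dots,y_{N+1})=\prod_{k=1}^{N+1}p_{L_{k-1}}(y_{k-1},y_k),\qquad y_0=x_0,$$
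on $\prod_kL_k\A$. For $0\le j\le N$, let $\nu_j$ be the measure with density $F$ with respect to
$$\sharp_{\Gamma_1}\otimes\dots\otimes\sharp_{\Gamma_j}\otimes dy_{j+1}\otimes\dots\otimes dy_{N+1}.$$
Let $1\le j\le N$ and fix all the variables except $y_j$. The factors $v$ which contain $y_j$ cancel. So $F$ is proportional to
$$u_\theta\Big(\frac{y_{j-1}}{L_{j-1}},\frac{y_j}{L_j}\Big)u_{\theta'}\Big(\frac{y_{j+1}}{L_{j+1}},\frac{y_j}{L_j}\Big),\qquad\frac1\theta+\frac1{\theta'}=\frac{L_j(L_{j-1}+L_{j+1})}{\ell n}=\frac{2L_j^2}{\ell n}.$$
By proposition \ref{onepoint}, $\nu_j$ is a $(C,e^{-cn})$-modification of $\nu_{j-1}$, through a coupling which moves only $y_j$. In the composition of these $N$ couplings, each variable is moved at most once. Hence $\nu_N$ is a $(C,Ne^{-cn})$-modification of $\nu_0$ for the norm $\max_k|y_k|$.

Integrate out $y_{N+1}$. The measure $\nu_0$ becomes the law $\mu$ of $(y_1,\dots,y_N)$. The measure $\nu_N$ becomes the one which gives mass $\prod_{k=1}^NJp_{L_{k-1}}(y_{k-1},y_k)$ to each lattice path. By proposition \ref{local}, the law of $(x_1,\dots,x_N)$ differs from it by a density whose logarithm is $O(Ne^{-cn})$. So this law can be coupled, at distance at most $C$ in each variable, with a probability measure $\mu'$ such that
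$$e^{-\epsilon}\mu\le\mu'\le e^\epsilon\mu,\qquad\epsilon=CNe^{-cn}.$$

By (\ref{killed}), the density of $\mu$ with respect to the law of the Gaussian random walk with steps of variance $\ell n$ is a product of functions $K$ and of $\phi_\gamma(t_N,y_N/n)$, up to a constant. It is therefore log-concave. Apply lemma \ref{gauss} to the vector of increments divided by $\sqrt{\ell n}$. It gives a coupling of $\mu'$ and $\mu$ at distance at most $4\epsilon\sqrt{\ell nN}$ in each variable. This is at most $1$ for $N=\lfloor e^{c'n}\rfloor$, if $c'$ is small and $n_0$ is large. We fix this $N$. We have obtained a coupling for which
\begin{equation}\label{block}
\max_{k\le N}|x_k-nX_{t_k}|\le C\quad\text{almost surely.}
\end{equation}

Now let the starting weight be arbitrary, and let $k_0$ be the first index such that $L_{k_0}\ge L_*$. Up to time $k_0$ we use any coupling. The error is zero at time $0$. If $k_0>0$, it is bounded up to time $k_0$, because both points lie in $L_k\A$ with $L_k\le L_*+\ell$.

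We continue by blocks of $N$ steps. Suppose that both processes are constructed up to $k=k_0+jN$. Given this past, use (\ref{block}) to couple the next $N$ steps of the chain with a conditioned Brownian motion $X'$ started from $x_k/n$ at time $t_k$. Extend $X$ by solving (\ref{sde}) with the Brownian motion which drives $X'$. Each of the two processes then has the required conditional law. By (\ref{contraction}), $n|X-X'|\le|nX_{t_k}-x_k|$ during the block. So the error increases by at most $C$ in each block, which proves the theorem.
\end{proof}

\paragraph{\bf Optimality}
For $k\ge1$ the variable $nX_{t_k}$ has a positive density on $L_k\A$, whereas $\overline{\Lambda(k)}$ lies in a fixed coset of $\bar Q$. So the first term of the bound cannot be replaced by a quantity which tends to $0$. The second term is necessary as well, for every $\mathfrak g$ and $\omega$.

\begin{prop}
There is a constant $C$ such that for every $n\ge1$ one can find $\gamma\in\A$ with the following property. For every starting weight and every coupling of the two processes of theorem \ref{coupling}, almost surely,
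$$\lim_{k\to\infty}\frac1k\big|\overline{\Lambda(k)}-nX_{t_k}\big|\ge e^{-Cn}.$$
\end{prop}

\begin{proof}
For $\gamma\in E$, let $f(\gamma)=e^{-\ell|\gamma|^2/2n}\ch_\omega((\Lambda_0+\gamma)/n)$. By (\ref{character}), $f$ is $W$-invariant. Fix $\eta\in\bar Q^*\setminus\{0\}$. The function $e^{2\pi i(\eta|\cdot)}$ is constant on $\bar\omega+\bar Q$. By (\ref{theta}), the Fourier coefficient of $f$ on $E/M$ at the frequency $\ell\eta$ therefore has modulus $e^{-2\pi^2\ell n|\eta|^2}$ times the mean of $f$. So the oscillation of $\log f$ on $\bar\A$ is at least $e^{-Cn}$. Increasing $C$, we find $\gamma\in\A$ such that $n|\nabla\log f(\gamma)|\ge e^{-Cn}$.

Let $(S_k)$ be the random walk started from $0$ whose steps have the law $\mult(\mu)e^{(\mu|h)}/\ch_\omega(h)$. Its projected steps have exponential moments and mean $\ell\gamma+n\nabla\log f(\gamma)$. We compare the chain with this walk, as in \cite{LLP}. Let $\lambda$ be the starting weight. The multiplicity of $V(\beta)$ in $V(\lambda)\otimes V(\omega)^{\otimes k}$ is at most that of the weight $\beta-\lambda$ in $V(\omega)^{\otimes k}$. Since $h$ is interior to the chamber, the character of the Verma module converges at $h$. This gives a constant $C_h$ such that $1\le e^{-(\beta|h)}\ch_\beta(h)\le C_h$ for all $\beta\in P_+$. Hence
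$$\P(\Lambda(k)=\beta)\le C_h\,\P(S_k=\beta-\lambda).$$
By Chernoff's bound and the Borel--Cantelli lemma, $\overline{\Lambda(k)}/k\to\ell\gamma+n\nabla\log f(\gamma)$ almost surely. By (\ref{phiK}), the law of $X$ is bounded by a multiple of the law of a Brownian motion with drift $\gamma$. So $nX_{t_k}/k\to\ell\gamma$ almost surely.
\end{proof}

\section{The scaling limit and the coordinate along the null root}\label{null}

Fix $\gamma\in\bar\A$. For each $n$, let $\Lambda^n$ be the chain with $h=(\Lambda_0+\gamma)/n$ started from $\lambda_n\in P_+$. We assume that
$$\frac1n\big((\lambda_n|\delta),\bar\lambda_n\big)\longrightarrow(u,x)\in\bar{\mathcal C}.$$
The coordinate of a weight $\beta$ along $\delta$ is $(\beta|\Lambda_0)$. Put
$$\kappa=\kappa_0\Big(\frac1{h^\vee}-\frac1{\ell+h^\vee}\Big),\qquad Y_n(k)=\frac{(\lambda_n-\Lambda^n(k)|\Lambda_0)}{n^2}-\kappa k+\kappa_0\Big(\frac1{L_0}-\frac1{L_k}\Big).$$
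The last term is negligible if $L_0\to\infty$, and in particular if $u>0$.

\begin{theo}\label{limit}
When $n$ tends to infinity,
$$\Big(\frac1n\overline{\Lambda^n(\lfloor nt\rfloor)},\ Y_n(\lfloor nt\rfloor)\Big)_{t\ge0}$$
converges in law in the Skorokhod space towards $(X_{u+\ell t},\sqrt{2\kappa}\,B_t)_{t\ge0}$. Here $X$ has law $\Q^\gamma_{u,x}$, and $B$ is an independent standard real Brownian motion.
\end{theo}

The main theorem of \cite{D14} is the convergence of the finite dimensional distributions of the first component, for $\hat{\mathfrak{sl}}_2$, $\omega=\Lambda_0$, $\gamma=0$ and $(u,x)\in\mathcal C$, with $n/2$ in place of $n$.

\begin{proof}
The convergence of the first component follows from theorem \ref{coupling} and lemma \ref{boundary}.

Fix $T>0$ and $s\in\R$. Define $n'$ by $1/n'=1/n+s/n^2$, so that
$$n-n'=s-s^2/n+O(n^{-2}).$$
In this proof the error terms may depend on $s$, $T$ and the sequence $(\lambda_n)$. Let $h'=(\Lambda_0+\gamma)/n'$. Up to time $k$, the law of the chain associated with $h'$ has the density
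$$Z_k=\frac{\ch_{\Lambda^n(k)}(h')}{\ch_{\Lambda^n(k)}(h)}\,\frac{\ch_{\lambda_n}(h)}{\ch_{\lambda_n}(h')}\Big(\frac{\ch_\omega(h)}{\ch_\omega(h')}\Big)^k$$
with respect to the law of $\Lambda^n$. In particular $(Z_k)$ is a martingale.

By (\ref{ground}) and (\ref{character}), $\log\ch_\omega(h)=\kappa n+b+b'/n+O(e^{-cn})$, where $b,b'$ do not depend on $n$. For $k\le Tn$, the last factor of $Z_k$ is therefore
$$\exp\big(\kappa sk-\kappa s^2k/n+o(1)\big).$$
By (\ref{ground}) and the positivity of $U$, the function $\kappa_0\tau+\log U_\tau(a,\gamma)$ extends to a continuous function of $(1/\tau,a)\in[0,\infty)\times\bar\A$. Let $\hat x=\beta+\rho$, with $\beta\in P_+$, have level $L=O(n)$. Then $L/n-L/n'=O(1/n)$ and $(\hat x|\hat x)/2L=(\hat x|\Lambda_0)+O(n)$. Thus, uniformly in such $\hat x$,
$$\frac{F_{n'}(\hat x,\gamma)}{F_n(\hat x,\gamma)}=\exp\Big(\frac{s(\hat x|\Lambda_0)}{n^2}+\frac{\kappa_0s}L+o(1)\Big).$$
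The factors $F_n(\rho,\gamma)$ and $F_{n'}(\rho,\gamma)$ cancel between the first two quotients in $Z_k$. We obtain
\begin{equation}\label{likelihood}
Z_k=\exp\big(-sY_n(k)-\kappa s^2k/n+o(1)\big),
\end{equation}
uniformly in $k\le Tn$ and in the trajectory.

Let $\sigma_n\le Tn$ be stopping times and let $j_n=o(n)$ be non negative integers. By optional stopping and (\ref{likelihood}), the Laplace transform of $Y_n(\sigma_n+j_n)-Y_n(\sigma_n)$ tends to $1$ at every $s$. So this increment tends to $0$ in probability. Formula (\ref{likelihood}) also shows that $Y_n(\lfloor nt\rfloor)$ is tight for each $t$. These are the hypotheses of Aldous' criterion \cite{Ald}, so the second component is tight.

To identify the limit, take $0=\tau_0<\dots<\tau_p$ and real numbers $s_1,\dots,s_p$, and put $k_j=\lfloor n\tau_j\rfloor$. Consider the chain which uses, between times $k_{j-1}$ and $k_j$, the parameter $h'$ associated with $s_j$. By (\ref{likelihood}), its density with respect to $\Lambda^n$ is
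$$\exp\Big(-\sum_js_j\big(Y_n(k_j)-Y_n(k_{j-1})\big)-\kappa\sum_js_j^2(\tau_j-\tau_{j-1})+o(1)\Big).$$
The convergence of the first component holds for every convergent sequence of starting points. Its limit is unchanged if $h$ is replaced by $h'$, since $n'/n\to1$. By the Markov property, applied on each interval in turn, the rescaled projections of the two chains at times $k_1,\dots,k_p$ have the same limit law. So for every bounded continuous function $G$ on $E^p$,
\begin{multline*}
\lim_{n\to\infty}\E\Big[G\Big(\big(\overline{\Lambda^n(k_j)}/n\big)_j\Big)\exp\Big(-\sum_js_j\big(Y_n(k_j)-Y_n(k_{j-1})\big)\Big)\Big]\\
=\E\big[G\big((X_{u+\ell\tau_j})_j\big)\big]\exp\Big(\kappa\sum_js_j^2(\tau_j-\tau_{j-1})\Big).
\end{multline*}
This gives the joint finite dimensional distributions, with the stated independence. Both limits are continuous, so the pair is tight and converges in the Skorokhod space.
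\end{proof}

\begin{thebibliography}{00}
\bibitem{Ald}{\sc D. Aldous}, {\it Stopping times and tightness}, Ann. Probab. 6, 335--340, 1978.
\bibitem{BBO}{\sc Ph. Biane, Ph. Bougerol and N. O'Connell}, {\it Littelmann paths and Brownian paths}, Duke Math. J. 130, 127--167, 2005.
\bibitem{Bor}{\sc C. Borell}, {\it The Brunn--Minkowski inequality in Gauss space}, Invent. Math. 30, 207--216, 1975.
\bibitem{BD}{\sc Ph. Bougerol and M. Defosseux}, {\it Pitman transforms and Brownian motion in the interval viewed as an affine alcove}, arXiv:1808.09182.
\bibitem{Bou}{\sc N. Bourbaki}, {\it Groupes et alg\`ebres de Lie, chapitres IV--VI}, Hermann, 1968.
\bibitem{Caf}{\sc L. A. Caffarelli}, {\it Monotonicity properties of optimal transportation and the FKG and related inequalities}, Comm. Math. Phys. 214, 547--563, 2000.
\bibitem{D14}{\sc M. Defosseux}, {\it The affine Lie algebra $\hat{\mathfrak{sl}_2}(\C)$ and a conditioned space-time Brownian motion}, arXiv:1401.3115.
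\bibitem{D16}{\sc M. Defosseux}, {\it Affine Lie algebras and conditioned space-time Brownian motions in affine Weyl chambers}, arXiv:1410.7229.
\bibitem{D19}{\sc M. Defosseux}, {\it Kirillov--Frenkel character formula for loop groups, radial part and Brownian sheet}, arXiv:1603.02316.
\bibitem{D21}{\sc M. Defosseux}, {\it Brownian paths in an alcove and the Littelmann path model}, arXiv:2103.15656.
\bibitem{Fre}{\sc I. B. Frenkel}, {\it Orbital theory for affine Lie algebras}, Invent. Math. 77, 301--352, 1984.
\bibitem{Kac}{\sc V. G. Kac}, {\it Infinite dimensional Lie algebras}, third edition, Cambridge University Press, 1990.
\bibitem{KP}{\sc V. G. Kac and D. H. Peterson}, {\it Infinite-dimensional Lie algebras, theta functions and modular forms}, Adv. Math. 53, 125--264, 1984.
\bibitem{LLP}{\sc C. Lecouvey, E. Lesigne and M. Peign\'e}, {\it Conditioned random walks from Kac--Moody root systems}, arXiv:1306.3082.
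\bibitem{Pre}{\sc A. Pr\'ekopa}, {\it On logarithmic concave measures and functions}, Acta Sci. Math. (Szeged) 34, 335--343, 1973.
\bibitem{Str}{\sc V. Strassen}, {\it The existence of probability measures with given marginals}, Ann. Math. Statist. 36, 423--439, 1965.
\end{thebibliography}
\end{document}
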